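\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Prescribing Fourier coefficients on a sparse spectrum]
{Prescribing the Fourier coefficients of a continuous function with sparse spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(r_k)$ be a positive sequence with $\sup_k 2^{-k}r_k<\frac12$. We prove that there is a function $f\in C(\T)$ with $\hat f(2^k)=a_k$ and with spectrum in $\bigcup_k[2^k-r_k,2^k+r_k]$ if and only if $(a_k)\in\ell^2$ and $\sum_{k\ge j,\,r_k<2^j}|a_k|\to0$ as $j\to\infty$. This replaces the weighted criterion of Kulikov, Saucedo and Tikhonov by a criterion for each individual sequence, and it disproves their conjecture. We obtain the corresponding result for arbitrary points in arbitrary intervals separated by Hadamard gaps. The function can be chosen to have a uniformly convergent Fourier series and, under a sharp condition, to majorize a given sequence at all the remaining frequencies.
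\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\T=\R/\Z$ carry the Lebesgue measure of total mass one, and write
$$e_n(x)=e^{2\pi inx},\qquad \hat f(n)=\int_\T f\,\overline{e_n},\qquad S_Nf=\sum_{|n|\le N}\hat f(n)e_n.$$
For $A\subset\Z$, we denote by $C_A$ the space of continuous functions whose Fourier coefficients vanish off $A$. The functions in $C_A$ with uniformly convergent Fourier series form a Banach space $U_A$ under the norm $\|f\|_U=\sup_N\|S_Nf\|_\infty$.

By the Kahane--Katznelson--de Leeuw theorem \cite{DKK}, for every $(b_n)\in\ell^2(\Z)$ one can find $f\in C(\T)$ with $|\hat f(n)|\ge|b_n|$ for all $n$. A set $A$ is \emph{massive} if the same is true for $\ell^2(A)$ and $C_A$. Kislyakov proved that $\N_0$ is massive \cite{Kis81}, as are sets such as $\bigcup_k[(1-\eps)2^k,(1+\eps)2^k]$ \cite{Kis88}. On a lacunary set the coefficients can even be prescribed. By the dual form of Paley's inequality \cite{Pal}, every square-summable sequence equals $(\hat f(2^k))$ for some $f\in C_{\N_0}$, and Vinogradov \cite{Vin} showed that $f$ may be taken in $U_{\N_0}$. Kulikov, Saucedo and Tikhonov asked what happens when the spectrum is thinner.

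\begin{problem}[{\cite[Problem 1.2]{KST}}]\label{problem}
Given positive numbers $(r_k)_{k\ge0}$, for which sequences $(a_k)_{k\ge0}$ can one find $f\in C(\T)$ with spectrum in $\bigcup_k[2^k-r_k,2^k+r_k]$ and with $\hat f(2^k)=a_k$ for all $k$?
\end{problem}

Their main result \cite[Theorems 1.4 and 1.5]{KST} concerns increasing radii $r_k<2^{k-10}$. It says that Problem \ref{problem} is solvable for \emph{all} sequences with $\sum|a_k|^2w_k^2<\infty$ exactly when
\begin{equation}\label{KSTweight}
\sup_k\sum_{\max(0,\lfloor\log_2r_k\rfloor)\le n\le k}w_n^{-2}<\infty.
\end{equation}
For an individual sequence, and $r_k\to\infty$, they use the blocks
\begin{equation}\label{blocks}
B_s=\{\lambda_s,\dots,\lambda_{s+1}-1\},\qquad \lambda_0=0,\quad \lambda_{s+1}=\min\{k:r_k\ge2^{\lambda_s}\}.
\end{equation}
They show that the condition
\begin{equation}\label{KSTcondition}
\sum_{s=0}^\infty\Big(\sum_{k\in B_s}|a_k|\Big)^2<\infty
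\end{equation}
is sufficient \cite[Theorem 5.1]{KST} and that boundedness of the inner sums is necessary. They conjecture that the sum in \eqref{KSTcondition} is always at most $C\|f\|_\infty^2$, so that \eqref{KSTcondition} is necessary as well \cite[Conjecture 5.2]{KST}.

We find the exact condition, and we do so for a larger class of spectra. Let $q>1$. We say that the intervals $I_k=[u_k,v_k]\cap\Z$, $k\ge0$, with integer endpoints $1\le u_k\le v_k$, are \emph{$q$-separated} if $u_{k+1}\ge qv_k$ for all $k$. Nothing is assumed about their lengths $d_k=v_k-u_k+1$. We put
$$A=\bigcup_{k\ge0}I_k,\qquad P_kf=\sum_{n\in I_k}\hat f(n)e_n,\qquad \Gamma_t=\{k:\ d_k\le t\le v_k\}\quad(t\ge1).$$
The relevant norm and sequence space are
$$\|a\|_X=\|a\|_{\ell^2}+\sup_{t\ge1}\sum_{k\in\Gamma_t}|a_k|,\qquad
X_0=\Big\{a\in\ell^2(\N_0):\ \lim_{t\to\infty}\sum_{k\in\Gamma_t}|a_k|=0\Big\}.$$
Below, $C$ and $c$ stand for positive constants that depend only on $q$. The first of our two theorems gives a necessary condition, and the second gives the matching sufficient one.

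\begin{theorem}\label{necessary}
Let the intervals $I_k$ be $q$-separated and let $f\in C_A$. Then the sequence $\beta_k=\|P_kf\|_{L^1(\T)}$ belongs to $X_0$, and $\|\beta\|_X\le C\|f\|_\infty$.
\end{theorem}

\begin{theorem}\label{sufficient}
Let the intervals $I_k$ be $q$-separated, and choose any points $n_k\in I_k$. Let $(b_n)_{n\in A}$ be complex numbers such that the sequence
$$\alpha_k=\Big(\sum_{n\in I_k}|b_n|^2\Big)^{1/2}$$
belongs to $X_0$. Then there is $f\in U_A$ with $\|f\|_U\le C\|\alpha\|_X$ such that
$$\hat f(n_k)=b_{n_k}\quad\text{for all }k\ge0,\qquad |\hat f(n)|\ge|b_n|\quad\text{for all }n\in A.$$
\end{theorem}

Since $|\hat f(n_k)|\le\|P_kf\|_{L^1(\T)}$, the two theorems show that, for every choice of $n_k\in I_k$,
\begin{equation}\label{trace}
\big\{(\hat f(n_k))_k:f\in C_A\big\}=\big\{(\hat f(n_k))_k:f\in U_A\big\}=X_0.
\end{equation}
In either space, the infimum of the norms of the functions interpolating $a\in X_0$ lies between $c\|a\|_X$ and $C\|a\|_X$. Taking $b$ supported on the points $n_k$, we also see that no weaker hypothesis on $(\alpha_k)$ would do in Theorem \ref{sufficient}. For Problem \ref{problem} we obtain the following answer, which requires no monotonicity.

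\begin{corollary}\label{dyadic}
Let $r_k>0$ and $\sup_k2^{-k}r_k<\frac12$. Problem \ref{problem} is solvable for $(a_k)$ if and only if
\begin{equation}\label{criterion}
\sum_{k=0}^\infty|a_k|^2<\infty\qquad\text{and}\qquad\lim_{j\to\infty}\ \sum_{k\ge j,\ r_k<2^j}|a_k|=0.
\end{equation}
In that case there is a solution with uniformly convergent Fourier series.
\end{corollary}

The corollary is false if the supremum is allowed to equal $\frac12$; see Section \ref{section5}. For the radii studied in \cite{KST}, it says that the block sums need only tend to zero.

\begin{corollary}\label{conjecture}
Let $0<r_k<2^{k-10}$ be non-decreasing and unbounded, and define $B_s$ by \eqref{blocks}. Problem \ref{problem} is solvable for $(a_k)$ if and only if
$$(a_k)\in\ell^2\qquad\text{and}\qquad\lim_{s\to\infty}\sum_{k\in B_s}|a_k|=0.$$
Condition \eqref{KSTcondition} is necessary for solvability if and only if $\inf_k2^{-k}r_k>0$.
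\end{corollary}

Thus the conjecture of \cite{KST} holds only when it follows from Parseval's identity. For a concrete counterexample, take $r_k=2^{k/2-11}$ and $a_k=(k+2)^{-1}(\log(k+2))^{-1/2}$. Then $\lambda_s=22(2^s-1)$ and the block sums are of order $s^{-1/2}$, so a solution exists although \eqref{KSTcondition} fails.

The weighted theorem extends to arbitrary weights on the whole spectrum. We allow the weight to be infinite at some points, where the sequences are then required to vanish.

\begin{corollary}\label{weights}
Let the intervals $I_k$ be $q$-separated, let $w:A\to(0,\infty]$, and put $W_k=\min_{n\in I_k}w(n)$. Then the following are equivalent:
\begin{enumerate}
\item whenever $\sum_{n\in A}|b_n|^2w(n)^2<\infty$, some $f\in C_A$ satisfies $|\hat f(n)|\ge|b_n|$ on $A$;
\item the same holds with $f\in U_A$;
\item $\sup_t\sum_{k\in\Gamma_t}W_k^{-2}<\infty$.
\end{enumerate}
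In particular, $A$ is massive if and only if $\sup_t\#\Gamma_t<\infty$.
\end{corollary}

Let us indicate where the methods come from. Theorem \ref{necessary} refines the Riesz product argument of \cite[Section 2]{KST}. The proof of Theorem \ref{sufficient} combines duality with a weak-type estimate for smoothed multipliers, as does \cite{KST}, which in turn builds on \cite{Kis88}. The iteration with random signs goes back to \cite{DKK}. Cutting off by outer functions, and passing from weak-type estimates to approximation by bounded or uniformly convergent series, are established techniques; see the work of Vinogradov \cite{Vin} and Kislyakov \cite{Kis81,Kis95}.

The main new ingredient is inequality \eqref{weak}. The weak-type estimate in \cite{KST} is for a square function. Ours is for an $\ell^1$-sum whose weights are the data $\alpha_k$, with each interval kept at its own scale, and its H\"ormander constant is controlled by $\|\alpha\|_X$. We also use two triangular multipliers per interval, one with an analytic and one with an anti-analytic cut-off. This lets us reach all frequencies of $I_k$ without leaving $I_k$.

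Section \ref{section2} contains the proof of Theorem \ref{necessary}. In Section \ref{section3} we derive Theorem \ref{sufficient} from \eqref{weak}, and Section \ref{section4} is devoted to that inequality. The corollaries and two examples are in Section \ref{section5}.

\section{Proof of Theorem \ref{necessary}}\label{section2}

We start with some facts that will also be needed later. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$. Both $(u_k)$ and $(v_k)$ grow at least by the factor $q$ at each step, and $d_k\le v_k$.

First, $X_0$ is the closure of the finitely supported sequences in the norm $\|\cdot\|_X$, and
\begin{equation}\label{tails}
\lim_{N\to\infty}\|a\mathbf 1_{\{k\ge N\}}\|_X=0,\qquad a\in X_0.
\end{equation}
Indeed, given $a\in X_0$ and $\eps>0$, choose $T$ with $\sum_{k\in\Gamma_t}|a_k|\le\eps$ for $t\ge T$. For $t<T$, the set $\Gamma_t$ is contained in $\Gamma_T\cup\{k:v_k<T\}$, over which $|a_k|$ is summable. Hence $\|a\|_X<\infty$, and the upper limit in \eqref{tails} is at most $\eps$. Conversely, $X_0$ is clearly closed, and it contains the finitely supported sequences because $k\notin\Gamma_t$ for $t>v_k$.

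Next, let $F_N$, $N\ge1$, be the Fej\'er kernel, with $\hat F_N(n)=(1-|n|/N)_+$. It is non-negative and has integral $1$. For integers $1\le M<N$, the de la Vall\'ee Poussin kernel
$$V_{M,N}=\frac{NF_N-MF_M}{N-M}$$
has Fourier coefficients equal to $1$ for $|n|\le M$ and to $0$ for $|n|\ge N$. If $f\in C_A$, then $S_{v_k}f=V_{v_k,u_{k+1}}*f$. Therefore
\begin{equation}\label{gaps}
\|S_{v_k}f\|_\infty\le\frac{q+1}{q-1}\|f\|_\infty\qquad\text{and}\qquad\|P_kf\|_\infty\le C\|f\|_\infty.
\end{equation}

The main point of the proof is the pointwise estimate
\begin{equation}\label{pointwise}
\sum_{k\in\Gamma_t}|P_kf(x)|\le C\|f\|_\infty,\qquad f\in C_A,\quad x\in\T,\quad t\ge1.
\end{equation}
Since $\Gamma_t\subset\Gamma_{\lfloor t\rfloor}$, we may take $t$ to be an integer. Fix $L=L(q)\ge6$ with $4/L<1-1/q$. At most $C$ indices satisfy $t\le v_k<Lt$, and \eqref{gaps} takes care of them. We split the rest of $\Gamma_t$ into residue classes modulo $\lceil\log_qL\rceil$. It then suffices to bound the sum over a finite set $E\subset\Gamma_t$ such that
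$$v_k\ge Lt\quad(k\in E),\qquad v_k\ge Lv_j\quad(j,k\in E,\ j<k).$$

Given complex numbers $\zeta_k$ of modulus one, put
$$\Pi=\prod_{k\in E}\big(1+\re(\zeta_ke_{v_k})\big),\qquad R=(\Pi-1)\,V_{t,2t}.$$
Each term in the expansion of $\Pi-1$ has a frequency of the form
$$\pm v_k+\rho,\qquad k\in E,\quad\rho=\sum_{j\in E,\ j<k}\epsilon_jv_j,\quad\epsilon_j\in\{-1,0,1\}.$$
Here $|\rho|\le v_k/(L-1)\le2v_k/L$, so $|\pm v_k+\rho|\ge v_k/2\ge3t$. For the same reason, $|\rho|\ge3t$ unless all $\epsilon_j$ vanish. In particular, $\Pi-1$ is orthogonal to $F_t$ and $F_{2t}$. As $\Pi\ge0$, this gives
$$\|R\|_1\le\int_\T(\Pi+1)(2F_{2t}+F_t)=6.$$

We now compute $\hat R$ on $A$. The terms of $R$ have frequencies $\pm v_k+\rho+s$ with $|s|<2t$, and
$$|\rho+s|\le4v_k/L<(1-1/q)v_k.$$
With the minus sign, such a frequency is negative. With the plus sign, it lies in $(v_k/q,qv_k)$, so it can belong to $A$ only if it belongs to $I_k$. Since $d_k\le t$, this forces $|\rho+s|<t$, and hence all $\epsilon_j$ vanish. It follows that $\hat R=\zeta_k/2$ on $I_k$ for $k\in E$, and $\hat R=0$ on $I_k$ for $k\notin E$. Thus
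$$\Big|\sum_{k\in E}\zeta_kP_kf(x)\Big|=2|R*f(x)|\le12\|f\|_\infty.$$
For a given $x$ we choose $\zeta_k$ so that all the summands are non-negative, and \eqref{pointwise} follows.

Write $\beta_k(f)=\|P_kf\|_1$. Integrating \eqref{pointwise} and using $\sum_k\beta_k(f)^2\le\|f\|_2^2$, we get $\|\beta(f)\|_X\le C\|f\|_\infty$. Applied to $f-F_N*f\in C_A$, this estimate yields
$$\|\beta(f)-\beta(F_N*f)\|_X\le\|\beta(f-F_N*f)\|_X\le C\|f-F_N*f\|_\infty\to0.$$
Each $\beta(F_N*f)$ has finite support, so $\beta(f)\in X_0$. \qed

\section{Proof of Theorem \ref{sufficient}}\label{section3}

Let $\cP_k$ be the space of trigonometric polynomials with spectrum in $I_k$. It is enough to treat the case where $J=\{k:\alpha_k>0\}$ is finite and non-empty, provided that we find $f$ in
$$\cP=\bigoplus_{k\in J}\cP_k.$$
Indeed, for a general $\alpha\in X_0$, \eqref{tails} gives $0=N_0<N_1<\cdots$ with $\|\alpha\mathbf 1_{\{k\ge N_m\}}\|_X\le2^{-m}\|\alpha\|_X$. We solve the problem separately on each group of intervals $I_k$, $N_m\le k<N_{m+1}$. The solutions have disjoint spectra and $U$-norms at most $C2^{-m}\|\alpha\|_X$, so their sum has the required properties.

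From now on $J$ is finite. We will deduce the theorem from the following approximation result.

\begin{proposition}\label{approximation}
Let $\alpha$ be a non-negative sequence with finite support $J$, and let $g_k\in\cP_k$ satisfy $\|g_k\|_4\le\alpha_k$ for $k\in J$. For every $0<\eps<1$ there is $f\in\cP$ such that
$$\|f\|_U\le C\eps^{-12}\|\alpha\|_X\qquad\text{and}\qquad\|P_kf-g_k\|_2\le\eps\alpha_k,\quad k\in J.$$
\end{proposition}

\vspace{2mm}
\textbf{Step 0. Reduction to Proposition \ref{approximation}.}
Put $\tau_j=1+2^{-j}$ and $\eta_j=2^{1-j(j+1)/2}$. We construct $f_0,f_1,\ldots\in\cP$ for which the defects
$$D_j(n)=\begin{cases}|b_n-\hat f_j(n)|,&n=n_k,\\ \big(\tau_j|b_n|-|\hat f_j(n)|\big)_+,&n\in I_k\setminus\{n_k\},\end{cases}$$
satisfy
\begin{equation}\label{defect}
\|D_j\|_{\ell^2(I_k)}\le\eta_j\alpha_k,\qquad k\in J.
\end{equation}
This holds for $f_0=0$. Suppose that $f_j$ has been found, and let
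$$E_k=\{n\in I_k\setminus\{n_k\}:\ |\hat f_j(n)|<\tau_{j+1}|b_n|\}.$$
For $n\in E_k$ we have $|b_n|\le2^{j+1}D_j(n)$. The average of $|\sum\pm z_n|^4$ over all choices of signs is at most $3(\sum|z_n|^2)^2$. Hence we can choose the signs in
$$g_k=\big(b_{n_k}-\hat f_j(n_k)\big)e_{n_k}+4\sum_{n\in E_k}\pm b_ne_n$$
so that
$$\|g_k\|_4\le\big(1+4\cdot3^{1/4}\,2^{j+1}\big)\eta_j\alpha_k\le2^{j+4}\eta_j\alpha_k.$$
The Fourier coefficient of $f_j+g_k$ at $n_k$ equals $b_{n_k}$. At any other $n\in I_k$ its modulus is at least $\tau_{j+1}|b_n|$. Off $E_k$ this holds by definition, and on $E_k$ it holds because $4-\tau_{j+1}\ge\tau_{j+1}$.

Apply Proposition \ref{approximation} to these $g_k$, with $2^{j+4}\eta_j\alpha$ in place of $\alpha$ and with $\eps=2^{-2j-5}$. Let $p$ be the resulting polynomial, and set $f_{j+1}=f_j+p$. Then $D_{j+1}\le|\hat p-\hat g_k|$ on $I_k$, whence
$$\|D_{j+1}\|_{\ell^2(I_k)}\le2^{-j-1}\eta_j\alpha_k=\eta_{j+1}\alpha_k,\qquad\|f_{j+1}-f_j\|_U\le C2^{25j}\eta_j\|\alpha\|_X.$$
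The series $\sum_j2^{25j}\eta_j$ converges. So $f_j$ tends to some $f\in\cP$ with $\|f\|_U\le C\|\alpha\|_X$, and by \eqref{defect} this function satisfies the conclusion of Theorem \ref{sufficient}.

In the remaining steps we prove Proposition \ref{approximation}. By homogeneity, we assume that $\|\alpha\|_X=1$.

\vspace{2mm}
\textbf{Step 1. Duality.}
We give $\cP$ the norm
$$\|f\|_*=\max\Big\{\|f\|_\infty,\ \max_{k\in J}\|P_kf\|_U\Big\}.$$
For $v_{k-1}<n\le v_k$, where $v_{-1}=0$, we have $S_nf=S_{v_{k-1}}f+S_nP_kf$. Thus \eqref{gaps} implies $\|f\|_U\le C\|f\|_*$. It is therefore enough to find an element of norm $\|f\|_*\le C\eps^{-12}$ in the compact convex set
$$Y=\{f\in\cP:\ \|P_kf-g_k\|_2\le\eps\alpha_k\text{ for all }k\in J\}.$$
If $Y$ misses the closed ball of radius $M$ about the origin, then some linear functional $\Lambda$ of norm one satisfies $\re\Lambda>M$ on $Y$. So it suffices to prove that
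\begin{equation}\label{dualgoal}
\min_{f\in Y}|\Lambda(f)|\le C\eps^{-12}
\end{equation}
for every functional $\Lambda$ of norm one on $(\cP,\|\cdot\|_*)$.

Fix such a $\Lambda$. We write $\langle f,\mu\rangle=\int f\,d\overline\mu$ and identify functions with absolutely continuous measures. The map $f\mapsto(f,(P_kf)_{k\in J})$ embeds $\cP$ isometrically in the $\ell^\infty$-sum of $C(\T)$ and the spaces $(\cP_k,\|\cdot\|_U)$. By the Hahn--Banach theorem, there are a measure $\mu$ and polynomials $\psi_k\in\cP_k$ such that
\begin{equation}\label{representation}
\Lambda(f)=\sum_{k\in J}\langle P_kf,\mu+\psi_k\rangle,\qquad\|\mu\|_{M(\T)}+\sum_{k\in J}\gamma_k\le1,
\end{equation}
where $\gamma_k=\sup\{|\langle p,\psi_k\rangle|:p\in\cP_k,\ \|p\|_U\le1\}$.

\vspace{2mm}
\textbf{Step 2. The multipliers.}
Define the kernels
$$K_k^-=e_{v_k+1}F_{d_k},\qquad
K_k^+=\begin{cases}e_{u_k}F_{d_k},&d_k\le u_k,\\[1mm] \dfrac{v_k+1}{d_k}\,\big(F_{v_k+1}-F_{u_k}\big),&d_k>u_k,\end{cases}$$
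and let $m_k^\pm(n)$ be their Fourier coefficients. Using $u_k+d_k=v_k+1$, we find
\begin{equation}\label{symbols}
m_k^+(n)=\frac{(v_k+1-n)_+}{d_k}\quad(n\ge u_k),\qquad m_k^-(n)=\frac{(n-u_k)_+}{d_k}\quad(n\le v_k).
\end{equation}
In particular, $m_k^++m_k^-=1$ on $I_k$. If $d_k\le u_k$, then $m_k^+(n)\le n_+/u_k$ for $n\le u_k$. If $d_k>u_k$, then $m_k^+$ is even and equals $|n|/u_k$ for $|n|\le u_k$. Hence, for all $n\in\Z$,
\begin{equation}\label{symbolbounds}
0\le m_k^+(n)\le\min\Big\{1,\frac{|n|}{u_k}\Big\}\mathbf 1_{\{|n|\le v_k\}},\qquad0\le m_k^-(n)\le\mathbf 1_{\{u_k\le n\le2v_k\}}.
\end{equation}

We need two weak-type estimates. The first one concerns the sublinear operator
$$\cG\nu=\sum_{k\in J}\alpha_k\big(|K_k^+*\nu|+|K_k^-*\nu|\big).$$
We show in Section \ref{section4} that
\begin{equation}\label{weak}
|\{\cG\nu>\lambda\}|\le\frac C\lambda\,\|\alpha\|_X\|\nu\|_{M(\T)},\qquad\nu\in M(\T),\quad\lambda>0.
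\end{equation}
The second one is Vinogradov's theorem \cite{Vin} that the Cauchy transform of a bounded functional on $U_{\N_0}$ lies in weak $L^1$. We use it only for analytic polynomials, that is, polynomials with spectrum in $\N_0$. For every such polynomial $h$ it states that
\begin{equation}\label{vinogradov}
|\{|h|>\lambda\}|\le\frac{C_0}{\lambda}\sup\big\{|\langle p,h\rangle|:\ p\text{ an analytic polynomial},\ \|p\|_U\le1\big\},
\end{equation}
with an absolute constant $C_0$. This result rests on the Carleson--Hunt theorem, and we need it only for uniform convergence. To get $f\in C_A$, one can use $\|\cdot\|_\infty$ in place of $\|\cdot\|_U$ and $\|\cdot\|_*$, and take $\psi_k=0$.

For $p\in\cP_k$, \eqref{symbols} gives $K_k^+*p=d_k^{-1}\sum_{n\in I_k}S_np$ and $K_k^-*p=p-K_k^+*p$. So $\|K_k^\pm*p\|_U\le2\|p\|_U$ on $\cP_k$. For an arbitrary analytic polynomial $p$ we have $P_kp=S_{v_k}p-S_{u_k-1}p$, and therefore
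$$|\langle p,K_k^\pm*\psi_k\rangle|=|\langle K_k^\pm*P_kp,\psi_k\rangle|\le4\gamma_k\|p\|_U.$$
By \eqref{vinogradov}, $|\{|K_k^\pm*\psi_k|>\lambda\}|\le4C_0\gamma_k/\lambda$. Now put
$$H_k^\pm=K_k^\pm*(\mu+\psi_k),\qquad G=\sum_{k\in J}\alpha_k\big(|H_k^+|+|H_k^-|\big).$$
If $|\{|h|>\lambda\}|\le B/\lambda$ for all $\lambda>0$, then $\int_\T|h|^{2/3}\le3B^{2/3}$. Using the subadditivity of $s\mapsto s^{2/3}$, the two weak-type estimates, H\"older's inequality and \eqref{representation}, we obtain
\begin{equation}\label{Gbound}
\int_\T G^{2/3}\le C+C\sum_{k\in J}\alpha_k^{2/3}\gamma_k^{2/3}\le C+C\Big(\sum_{k\in J}\alpha_k^2\Big)^{1/3}\Big(\sum_{k\in J}\gamma_k\Big)^{2/3}\le C.
\end{equation}

\vspace{2mm}
\textbf{Step 3. Analytic cut-offs.}
Let $\delta>0$. For $k\in J$, consider the continuous non-negative function
$$\phi_k=\log(1+\delta G)+\log(1+\delta|g_k|/\alpha_k).$$
Let $\Phi_k=\exp(-\phi_k-i\widetilde{\phi_k})$ be the associated outer function, where the tilde denotes harmonic conjugation. It has spectrum in $\N_0$, its mean is $\exp(-\int\phi_k)$, and $|\Phi_k|=e^{-\phi_k}\le1$. Consequently,
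$$\|1-\Phi_k\|_4^4\le4\|1-\Phi_k\|_2^2\le8\Big(1-\exp\Big(-\int_\T\phi_k\Big)\Big)\le8\int_\T\phi_k\le C\delta^{2/3}.$$
The last inequality follows from $\log(1+s)\le\frac32s^{2/3}$, from \eqref{Gbound}, and from $\|g_k\|_4\le\alpha_k$. Define
$$p_k=K_k^+*(g_k\Phi_k)+K_k^-*(g_k\overline{\Phi_k}).$$
The spectrum of $g_k\Phi_k$ lies in $[u_k,\infty)$, and that of $g_k\overline{\Phi_k}$ lies in $(-\infty,v_k]$. By \eqref{symbols}, we conclude that $p_k\in\cP_k$. Since $g_k=K_k^+*g_k+K_k^-*g_k$ and $0\le m_k^\pm\le1$, we also have
$$\|p_k-g_k\|_2\le2\|g_k\|_4\|1-\Phi_k\|_4\le C\delta^{1/6}\alpha_k.$$
Take $\delta=c\eps^6$, with $c$ so small that the right-hand side is at most $\eps\alpha_k$. Then $f=\sum_{k\in J}p_k$ belongs to $Y$.

It remains to estimate $\Lambda(f)$. The symbols $m_k^\pm$ are real, so \eqref{representation} gives
$$\Lambda(f)=\sum_{k\in J}\Big(\langle g_k\Phi_k,H_k^+\rangle+\langle g_k\overline{\Phi_k},H_k^-\rangle\Big).$$
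By the choice of $\phi_k$, we have $|g_k\Phi_k|\le\delta^{-1}\alpha_k(1+\delta G)^{-1}$. Hence
$$|\Lambda(f)|\le\frac1\delta\int_\T\frac{G}{1+\delta G}\le\frac1{\delta^2}\le C\eps^{-12}.$$
This is \eqref{dualgoal}. Proposition \ref{approximation} and Theorem \ref{sufficient} are thus reduced to \eqref{weak}.

\section{Proof of the weak-type inequality \texorpdfstring{\eqref{weak}}{}}\label{section4}

We keep the normalization $\|\alpha\|_X=1$, so that $\alpha_k\le1$ for all $k$. For $x\in\T$, we let $|x|$ be the distance from $x$ to $0$. We verify an $L^2$-bound and a H\"ormander condition, and then apply the Calder\'on--Zygmund decomposition.

Fix $n\in\Z$. The number $|n|$ lies in at most one interval $I_k$, at most $C$ indices satisfy $v_k<n\le2v_k$, and $\sum_{k:\,u_k>|n|}n^2/u_k^2\le C$. By \eqref{symbolbounds}, it follows that $\sum_{k,\pm}m_k^\pm(n)^2\le C$. The Cauchy--Schwarz inequality and Parseval's identity now give
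\begin{equation}\label{L2}
\|\cG h\|_2^2\le2\|\alpha\|_{\ell^2}^2\sum_{k,\pm}\|K_k^\pm*h\|_2^2\le C\|h\|_2^2,\qquad h\in L^2(\T).
\end{equation}

Next, for a kernel $K$ and $y\in\T$, set
$$\omega(K,y)=\int_{|x|>2|y|}|K(x-y)-K(x)|\,dx.$$
We claim that
\begin{equation}\label{hormander}
\sum_{k,\pm}\alpha_k\,\omega(K_k^\pm,y)\le C,\qquad y\in\T.
\end{equation}
Let $y\ne0$ and $t=1/|y|$. For integers $M\ge0$ and $N\ge1$ we have
\begin{equation}\label{fejer}
\omega(e_MF_N,y)\le\min\Big\{\frac{2\pi(M+N)}t,\ 2,\ \frac tN\Big\}.
\end{equation}
The first bound follows from Bernstein's inequality $\|(e_MF_N)'\|_1\le2\pi(M+N)$, and the second from $\|F_N\|_1=1$. For the third, note that $\omega(e_MF_N,y)\le2\int_{|x|>|y|}F_N$ and $F_N(x)\le1/(4N|x|^2)$.

We apply \eqref{fejer} to the Fej\'er kernels in the definition of $K_k^\pm$. Since $d_k\le v_k$, and since $(v_k+1)/d_k\le2$ when $d_k>u_k$, we obtain
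$$\omega(K_k^\pm,y)\le C\min\Big\{\frac{v_k}t,\ 1,\ \frac t{d_k}\Big\}+C\min\Big\{\frac{u_k}t,\ \frac t{u_k}\Big\}.$$
The second minimum has sum over $k$ at most $C$, because $(u_k)$ is lacunary. For the first one, we divide the indices into three groups. Those with $v_k<t$ contribute at most
$$\sum_{k:\,v_k<t}\alpha_k\frac{v_k}t\le\frac q{q-1}.$$
Those in $\Gamma_t$ contribute at most $\sum_{k\in\Gamma_t}\alpha_k\le1$. Every other index satisfies $2^jt<d_k\le2^{j+1}t$ for some $j\ge0$. For a fixed $j$, such an index either belongs to $\Gamma_{2^{j+1}t}$ or is one of the at most $C$ indices with $2^jt<v_k<2^{j+1}t$. So the third group contributes at most
$$\sum_{k:\,d_k>t}\alpha_k\frac t{d_k}\le\sum_{j=0}^\infty2^{-j}\Big(C+\sum_{k\in\Gamma_{2^{j+1}t}}\alpha_k\Big)\le C.$$
This proves \eqref{hormander}.

The rest is the classical argument. For a measure $\nu$ we have $\|F_N*\nu\|_1\le\|\nu\|_{M(\T)}$. Also $\cG(F_N*\nu)\to\cG\nu$ uniformly, since $\cG$ involves only finitely many Fourier coefficients. It thus suffices to prove \eqref{weak} for a function $h\in L^1(\T)$, and we may assume that $\lambda>\|h\|_1$. The Calder\'on--Zygmund decomposition gives $h=h_0+\sum_Qh_Q$, where the $Q$ are disjoint arcs, each $h_Q$ is supported on $Q$ and has mean zero, and
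$$\|h_0\|_2^2\le2\lambda\|h\|_1,\qquad\sum_Q\|h_Q\|_1\le2\|h\|_1,\qquad\sum_Q|Q|\le\frac{\|h\|_1}\lambda.$$
Let $x_Q$ be the centre of $Q$, and let $\Omega=\bigcup_Q\{x:|x-x_Q|\le|Q|\}$. Since $h_Q$ has mean zero, \eqref{hormander} yields
$$\int_{\T\setminus\Omega}\cG h_Q\le\int_Q|h_Q(y)|\sum_{k,\pm}\alpha_k\,\omega(K_k^\pm,y-x_Q)\,dy\le C\|h_Q\|_1.$$
Together with \eqref{L2} and Chebyshev's inequality, this gives
$$|\{\cG h>\lambda\}|\le\frac4{\lambda^2}\|\cG h_0\|_2^2+|\Omega|+\frac2\lambda\sum_Q\int_{\T\setminus\Omega}\cG h_Q\le\frac C\lambda\|h\|_1.$$
Inequality \eqref{weak} is proved, and with it Theorem \ref{sufficient}. \qed

\section{Dyadic windows and weights}\label{section5}

We call $[2^k-r_k,2^k+r_k]\cap\Z$ the $k$-th \emph{window}, and we put
$$\Delta_j=\{k\ge j:\ r_k<2^j\},\qquad j\ge0.$$
The $k$-th window has $d=2\lfloor r_k\rfloor+1$ elements, the largest being $v=2^k+\lfloor r_k\rfloor$. If $r_k<2^k$, it follows that
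\begin{align}
d\le t\le v\quad&\Longrightarrow\quad k\in\Delta_{\lfloor\log_2t\rfloor},\label{compare1}\\
k\in\Delta_j\setminus\{j\}\quad&\Longrightarrow\quad d\le2^{j+1}\le v.\label{compare2}
\end{align}

\begin{proof}[Proof of Corollary \ref{dyadic}]
Assume \eqref{criterion}. Replacing $r_k$ by $\min(r_k,2^{k-2})$ adds at most the indices $j$ and $j+1$ to $\Delta_j$, so \eqref{criterion} is preserved. The smaller windows are $\frac65$-separated, and by \eqref{compare1} the sequence $(a_k)$ belongs to the corresponding space $X_0$. Theorem \ref{sufficient} then provides a solution with uniformly convergent Fourier series.

Conversely, let $f$ be a solution. Then $(a_k)\in\ell^2$. Put $\theta=\sup_k2^{-k}r_k$ and $\eta=(1-2\theta)/4$. We call the $k$-th window \emph{narrow} if $r_k\le\eta2^k$, and \emph{wide} otherwise. If $k\in\Delta_j$ and the $k$-th window is wide, then $j\le k<j+\log_2(1/\eta)$. Hence the wide windows, together with the index $k=j$, contribute $o(1)$ to the second sum in \eqref{criterion}. This finishes the proof if only finitely many windows are narrow.

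Otherwise, replace each maximal run of consecutive wide windows by the smallest interval containing it. These intervals and the narrow windows form a $q$-separated family, with
$$q=\min\Big\{\frac{2(1-\theta)}{1+\eta},\ \frac{2(1-\eta)}{1+\theta}\Big\}>1,$$
whose union contains the spectrum of $f$. By Theorem \ref{necessary} and \eqref{compare2}, the narrow windows with $k\in\Delta_j\setminus\{j\}$ also contribute $o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conjecture}]
By monotonicity, $\Delta_{\lambda_s}=B_s$, and $\Delta_j\subset B_s\cup B_{s+1}$ for $j\in B_s$. So the first assertion is a special case of Corollary \ref{dyadic}.

If $r_k\ge2^{k-M}$ for some integer $M$ and all $k$, then $\#B_s\le M$, and \eqref{KSTcondition} holds for every $a\in\ell^2$. Suppose now that $\inf_k2^{-k}r_k=0$. The numbers $\#B_s$ are then unbounded, because a bound $\#B_s\le M$ for all $s$ would give $r_k\ge2^{\lambda_s}\ge2^{k-2M}$ for $k\in B_{s+1}$. Choose $s_1<s_2<\cdots$ with $\#B_{s_i}\ge2^i$, and let
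$$a_k=\frac1{\sqrt i\;\#B_{s_i}}\quad\text{for }k\in B_{s_i},\qquad a_k=0\quad\text{for all other }k.$$
Then $\sum_k a_k^2\le1$, and the non-zero block sums are $i^{-1/2}$. Problem \ref{problem} is solvable for this sequence, while the series \eqref{KSTcondition} diverges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
Clearly (2) implies (1). Assume (3), and denote the supremum by $M^2$. Since $k\in\Gamma_{v_k}$, we have $1/W_k\le M$ for all $k$. Let $y_k=\|bw\|_{\ell^2(I_k)}$, so that $y\in\ell^2$ and $\alpha_k\le y_k/W_k$. Then $\alpha\in\ell^2$ and
$$\sum_{k\in\Gamma_t}\alpha_k\le M\Big(\sum_{k:\,v_k\ge t}y_k^2\Big)^{1/2}\to0,\qquad t\to\infty.$$
Theorem \ref{sufficient} gives (2).

Finally, assume (1), and pick $n_k\in I_k$ with $w(n_k)=W_k$. Given $y\in\ell^2$, apply (1) to the sequence equal to $y_k/W_k$ at $n_k$ and to zero elsewhere. By Theorem \ref{necessary},
$$\sup_t\sum_{k\in\Gamma_t}\frac{|y_k|}{W_k}<\infty.$$
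Consider the functionals $y\mapsto\sum_{k\in E}y_k/W_k$ on $\ell^2$, where $E$ is a finite subset of some $\Gamma_t$. By the uniform boundedness principle their norms are bounded, which is (3).
\end{proof}

To recover the main result of \cite{KST}, let the $I_k$ be the windows with increasing radii $r_k<2^{k-10}$. Take $w(2^k)=w_k$, and $w=\infty$ elsewhere. Every finite subset of $\Delta_j$ lies in one of the summation ranges in \eqref{KSTweight}. Conversely, each of these ranges lies, apart from at most one index, in some $\Delta_j$. Together with \eqref{compare1} and \eqref{compare2}, this shows that condition (3) is equivalent to \eqref{KSTweight}. Equality at the points $2^k$ is provided by Theorem \ref{sufficient}.

We end with two examples that mark the limits of the results. The first shows that the strict inequality in Corollary \ref{dyadic} is needed. Let $r_k=\frac12$ for even $k$ and $r_k=2^{k-1}$ for odd $k$, so that $\sup_k2^{-k}r_k=\frac12$. The windows cover the $2$-separated intervals $[4^i,2\cdot4^i]$, for which $X_0=\ell^2$. By \eqref{trace}, some continuous $f$ with spectrum in the windows has $\hat f(4^i)=1/(i+1)$ for all $i\ge0$. However, $\Delta_j$ contains all even $k\ge j$, so $\sum_{k\in\Delta_j}|\hat f(2^k)|=\infty$ for every $j$.

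The second example shows that the estimate in Theorem \ref{necessary} fails with $L^2$ in place of $L^1$. Suppose that $N$ of the intervals $I_k$ have $2N-1$ elements each. Let $c_1,\dots,c_N$ be their centres, and put
$$f(x)=\frac1N\sum_{i=1}^Ne_{c_i}(x)F_N\Big(x-\frac iN\Big).$$
Since $\sum_{i=1}^NF_N(x-i/N)=N$, we have $\|f\|_\infty\le1$. On the other hand, $\|F_N\|_2^2\ge2N/3$, so $\sum_{k\in\Gamma_{2N-1}}\|P_kf\|_2\ge\sqrt{2N/3}$. Thus, although the hypothesis of Theorem \ref{sufficient} is optimal in terms of the numbers $\alpha_k$, a description of all sequences $(b_n)_{n\in A}$ that can be majorized must also depend on how they are distributed inside the intervals. We leave that question open.

\end{document}
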